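\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.7]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\bb}{\mathbf b}
\newcommand{\bn}{\mathbf n}

\title{A short proof of the local survival asymptotic\\ for the contact process on regular and periodic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fernley recently identified the limit of the rescaled local survival threshold $\lambda_2$ for the contact process on regular and periodic trees whose degrees grow in fixed proportions. We give a shorter, self-contained proof of his theorem. Survival follows from inclusion--exclusion over the children of a single vertex, and extinction from a first moment bound averaged over a bounded time interval. The only large-degree limit that either test requires is that of the expected occupation time of one vertex. Applying the tests just above and just below $\lambda_2$ shows at once that the rescaled threshold converges and that the equation for its limit has a solution.
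\par\smallskip
\noindent\textit{2020 Mathematics Subject Classification:} Primary 60K35, secondary 05C05, 82C22.
\end{abstract}

\section{Local survival on trees of large degree}

In the contact process $(\xi_t)_{t\ge0}$ on a connected graph of bounded degree, $\xi_t$ is the set of infected vertices. Each of them recovers at rate $1$ and infects each neighbour at rate $\lambda$. Write $\Pp^x$ for the law of the process started from $\{x\}$. The process \emph{survives locally} if
\[
\Pp^x(x\in\xi_t\text{ for arbitrarily large }t)>0 .
\]
This property is monotone in $\lambda$ and does not depend on $x$. The critical value $\lambda_2$ is the supremum of the rates at which it fails.

On a tree, $\lambda_2$ can exceed the critical value for global survival. Pemantle \cite{Pem92} discovered this for $d$-regular trees with $d\ge4$. The case $d=3$ is treated in \cite{Lig96,Sta96}, and periodic trees in \cite{Hua20}. Pemantle also showed that $\sqrt d\,\lambda_2$ lies asymptotically between $2-\sqrt2$ and $e$. Liggett \cite{Lig99} lowered the upper bound to $1$ and asked for the limit.

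Fernley \cite{Fer26} answered this question. At rate $\lambda=a/\sqrt d$, the opportunities for infection to leave a vertex and come back through a neighbour form, as $d\to\infty$, a Poisson process of pairs of times. If $q(t;a)$ is the probability that the vertex is infected at time $t$ in this limit, then $\sqrt d\,\lambda_2$ converges to the solution of
\[
a\int_0^\infty q(t;a)\,dt=1 .
\]
His theorem covers every periodic tree whose offspring numbers grow in fixed proportions. When one offspring number is polynomially larger than the rest, a different asymptotic holds \cite{HD20}.

Our purpose is to give a simpler proof of Fernley's theorem in this full generality. We use no earlier theorem on the contact process beyond the elementary properties of its graphical construction.

\section{The periodic tree and its scaling}

Fix $k\ge1$ and read types modulo $k$. For positive integers $\bn=(n_1,\ldots,n_k)$ with $\prod_i n_i>1$, let $\T(\bn)$ be the tree in which every vertex of type $i$ has one parent, of type $i-1$, and $n_i$ children, of type $i+1$. Any two vertices of the same type are related by an automorphism preserving types and parents. We write $S(x)$ for the subtree formed by $x$ and its descendants.

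Call $\bb=(b_1,\ldots,b_k)$ \emph{normalised} if its entries are positive with product $1$. We consider sequences $\bn^{(N)}=(n_{1,N},\ldots,n_{k,N})$ such that
\begin{equation}\label{eq:shape}
\Gamma_N:=\prod_{i=1}^k n_{i,N}\longrightarrow\infty,\qquad
b_{i,N}:=\frac{n_{i,N}}{\Gamma_N^{1/k}}\longrightarrow b_i\quad(1\le i\le k).
\end{equation}
Every normalised $\bb$ arises in this way, for instance from $n_{i,N}=\lceil Nb_i\rceil$.

\section{Results}

We first recall the limiting model of \cite{Fer26}. Let $c\ge0$ and let $f:[0,\infty)\to[0,1]$ be measurable. Equip a single timeline with Poisson recovery marks of rate $1$ and with an independent Poisson process of \emph{edges} $(s,v)$, $0<s<v$, of intensity $c^2f(v-s)\,ds\,dv$. The \emph{root process} is infected at time $0$, becomes healthy at each recovery mark, and is infected at the end $v$ of any edge $(s,v)$ for which it was infected at $s$. Let $(\Psi_cf)(t)$ be the probability that it is infected at time $t$.

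For $a\ge0$ and normalised $\bb$, the system
\begin{equation}\label{eq:system}
q_i=\Psi_{a\sqrt{b_i}}\,q_{i+1},\qquad 1\le i\le k,
\end{equation}
has exactly one solution (Lemma~\ref{lem:fixed}). Put
\[
\chi_i(a)=\int_0^\infty q_i(t)\,dt\in[1,\infty],\qquad H_{\bb}(a)=a^k\prod_{i=1}^k\chi_i(a).
\]
At $a=0$ there are no edges, so $q_i(t)=e^{-t}$ and $H_{\bb}(0)=0$.

\begin{theorem}[{\cite[Theorem 1]{Fer26}}]\label{thm:main}
Let $k\ge1$ and let $\bb$ be normalised. The equation $H_{\bb}(a)=1$ has a unique solution $\kappa(\bb)\in(0,\infty)$, and every sequence satisfying \eqref{eq:shape} has
\[
\Gamma_N^{1/(2k)}\lambda_2(\T(\bn^{(N)}))\longrightarrow\kappa(\bb).
\]
\end{theorem}

\begin{remark}[Comparison with the original proof]
Three parts of the argument in \cite{Fer26} are removed.

For survival, that paper passes to the exponential decay rate of hitting probabilities along a ray. It then quotes two results of Huang \cite[Lemma 6.1 and Section 6.3]{Hua20}, which belong to a line of work including \cite{LS98,SS98}. All of this is replaced by Lemma~\ref{lem:return}, which looks at only one generation.

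For extinction, it finds the asymptotic infection probability along every fixed path, and uses branching random walk tail bounds to prove convergence of a weighted mass \cite[Lemmas 5, 8 and 9]{Fer26}. We need only the inequality of Lemma~\ref{lem:path}, and no limiting mass is constructed.

To solve $H_{\bb}(a)=1$, it proves that the profiles and the limiting mass are continuous in $a$, and that the sets $\{H_{\bb}<1\}$ and $\{H_{\bb}>1\}$ are open. Here the solution is obtained as a subsequential limit of the rescaled critical values.
\end{remark}

\begin{remark}[Sources of the arguments]
From \cite{Fer26} we keep the coupling bound \eqref{eq:coupling}, the Poisson approximation of returns through children, the grouping of weighted paths by periods, and the estimate of hitting probabilities by occupation times. Contraction of a weighted mass is a classical method on trees \cite{Pem92,Lig99,Hua20}. Lemma~\ref{lem:path} is a first moment inequality of the Simon--Lieb kind familiar from percolation. Lemma~\ref{lem:return} is closest to Pemantle's recursion in the proof of \cite[Theorem 2.2(vi)]{Pem92}, which goes to a child and back in fixed amounts of time. We use hitting times instead, and this is what makes the constant sharp. Section~\ref{sec:root} uses two standard devices, Bielecki's exponentially weighted norm and Lindeberg's replacement method.
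\end{remark}

\subsection{Outline of the proof}

Section~\ref{sec:fixed} gives criteria for extinction and survival on a fixed tree. If the infection dies out locally, the probability $u_i(t)$ of infecting a type-$i$ root after time $t$ tends to zero. To first order in this small quantity, the contributions of the children add up. Comparing $u_i$ with $u_{i+1}$ around one period then bounds a product of one-step hitting probabilities. If instead the infection survives locally, its expected weighted mass, summed over starting types, never falls below $1$. The integral of this mass over $[0,T]$ is then at least $T$, whereas $H_{\bb}(a)<1$ bounds it for large $N$ by a constant independent of $T$.

Both criteria can be checked from the expected time that one vertex spends infected during $[0,T]$, and Section~\ref{sec:root} finds the limit of this quantity. In Section~\ref{sec:constant} we deduce tests valid for any rates $\lambda_N$ with $\Gamma_N^{1/(2k)}\lambda_N\to a$. Rates just above and just below $\lambda_2$ then show that every limit point of the rescaled threshold solves $H_{\bb}(a)=1$.

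\section{Criteria on a fixed tree}\label{sec:fixed}

Throughout this section the tree $\T(\bn)$ and the rate $\lambda>0$ are fixed. We use the graphical construction, with recovery marks at rate $1$ on each vertex and arrows at rate $\lambda$ on each directed edge. Write $(x,s)\to(y,t)$ if there is a path from $(x,s)$ to $(y,t)$ that runs forward in time, follows arrows and avoids recovery marks. Allowing only paths in a subtree $F$ gives a smaller process, whose law we denote by $\Pp^x_F$.

Expected numbers of arrows are computed by Mecke's formula \cite[Chapter 4]{LP18}: for a Poisson process $\Pi$ of intensity $\nu$ and measurable $f\ge0$,
\[
\E\sum_{p\in\Pi}f(p,\Pi\setminus\{p\})=\int\E f(p,\Pi)\,\nu(dp).
\]

For $T>0$ let
\[
G_T(x,z)=\int_0^T\Pp^x(z\in\xi_t)\,dt .
\]

\begin{lemma}\label{lem:path}
For every simple path $x_0,\ldots,x_m$,
\[
G_T(x_0,x_m)\le\lambda^m\prod_{j=0}^m G_T(x_j,x_j).
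\]
\end{lemma}

\begin{proof}
Let $m\ge1$. If $(x_0,0)\to(x_m,t)$, then there is an arrow from $x_0$ to $x_1$ at some time $s$ with $(x_0,0)\to(x_0,s)$ and $(x_1,s)\to(x_m,t)$. These two connections use disjoint time intervals. The expected number of such arrows therefore gives
\[
\Pp^{x_0}(x_m\in\xi_t)\le\lambda\int_0^t\Pp^{x_0}(x_0\in\xi_s)\,\Pp^{x_1}(x_m\in\xi_{t-s})\,ds .
\]
Integrating over $t\le T$ yields $G_T(x_0,x_m)\le\lambda\,G_T(x_0,x_0)\,G_T(x_1,x_m)$, and we iterate.
\end{proof}

Fix $\rho>0$ and choose positive weights with $w_y=\rho w_x$ whenever $y$ is a child of $x$. Let $\circ_i$ be a vertex of type $i$.

\begin{lemma}\label{lem:mass}
The process does not survive locally if, for some $T>0$,
\begin{equation}\label{eq:mass}
\sum_{i=1}^k\sum_z\frac{w_z}{w_{\circ_i}}\,G_T(\circ_i,z)<T .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:mass} there is $t\in(0,T)$ with
\[
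\delta:=\max_i\sum_z\frac{w_z}{w_{\circ_i}}\,\Pp^{\circ_i}(z\in\xi_t)<1 .
\]
By symmetry, $\E^x\sum_{z\in\xi_t}w_z\le\delta w_x$ for every vertex $x$. The process started from a set is the union of the processes started from its points, so the Markov property gives $\E^x\sum_{z\in\xi_{jt}}w_z\le\delta^jw_x$. In particular $\Pp^x(x\in\xi_{jt})\le\delta^j$.

If $x$ is infected at some time in $[(j-1)t,jt]$, it stays infected until $jt$ with conditional probability at least $e^{-t}$. So the probability that $x$ is infected during this interval is at most $e^t\delta^j$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

For the survival criterion, take a vertex $x$ of type $i$ and a child $y$ of $x$, and set
\[
h_i^\downarrow=\Pp^x_{S(x)}(y\text{ is ever infected}),\qquad
h_i^\uparrow=\Pp^y_{S(x)}(x\text{ is ever infected}).
\]

\begin{lemma}\label{lem:return}
If $\prod_{i=1}^k n_ih_i^\downarrow h_i^\uparrow>1$, then the process survives locally.
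\end{lemma}

\begin{proof}
For $x$ of type $i$ let
\[
u_i(t)=\Pp^x_{S(x)}(x\in\xi_s\text{ for some }s\ge t)\ge e^{-t}.
\]
We claim that
\begin{equation}\label{eq:return}
u_i(t)\ge n_ih_i^\downarrow h_i^\uparrow\,u_{i+1}(t)-n_i^2\,u_{i+1}(t)^2 .
\end{equation}

Run the process on $S(x)$ from $\{x\}$, and write $u=u_{i+1}(t)$. For each child $y$, let $\tau_y$ be the first time that $y$ is infected. Let $\sigma_y$ be the first time $s\ge\tau_y+t$ at which $(y,\tau_y)\to(y,s)$ in $S(y)$. Define the events
\[
A_y=\{\sigma_y<\infty\},\qquad
B_y=A_y\cap\{(y,\sigma_y)\to(x,s)\text{ in $S(x)$ for some }s\}.
\]
The strong Markov property at $\tau_y$ and $\sigma_y$ gives $\Pp(A_y)=h_i^\downarrow u$ and $\Pp(B_y)=h_i^\downarrow u\,h_i^\uparrow$. On $B_y$ the vertex $x$ is infected after time $t$.

Let $y,z$ be distinct children, and condition on all marks and arrows except those inside $S(z)$. The infection does not enter $S(z)$ before $\tau_z$, so this conditioning determines $\tau_z$ and the event $A_y\cap\{\tau_y<\tau_z\}$. The conditional probability of $A_z$ is $u$ if $\tau_z<\infty$, and zero otherwise. Hence
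\[
\Pp(A_y\cap A_z\cap\{\tau_y<\tau_z\})\le u\,\Pp(A_y)\le u^2 .
\]
Two children are almost surely not first infected at the same time, so $\Pp(B_y\cap B_z)\le2u^2$. Bonferroni's inequality for $\bigcup_yB_y$ now gives \eqref{eq:return}.

If the process does not survive locally, then $u_i(t)\to0$ as $t\to\infty$ for every $i$. By \eqref{eq:return},
\[
1=\prod_{i=1}^k\frac{u_i(t)}{u_{i+1}(t)}\ge\prod_{i=1}^k n_ih_i^\downarrow h_i^\uparrow-o(1),
\]
which contradicts the hypothesis.
\end{proof}

\section{Convergence of the root processes}\label{sec:root}

Couple two root processes so that they share their recovery marks and the common part of their edge intensities. They agree at time $t$ unless an unshared edge has ended by then. Taking the expected number of such edges,
\begin{equation}\label{eq:coupling}
|(\Psi_cf)(t)-(\Psi_{\tilde c}\tilde f)(t)|\le\int_0^t(t-s)\,|c^2f(s)-\tilde c^2\tilde f(s)|\,ds .
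\end{equation}
The same coupling shows that $\Psi_cf$ is nondecreasing in $c$ and $f$.

Fix $a\ge0$ and $\bb$. For a $k$-tuple $f$ of measurable functions from $[0,\infty)$ to $[0,1]$, write $(\Psi f)_i=\Psi_{a\sqrt{b_i}}f_{i+1}$. These tuples form a complete metric space under the norm
\[
\|f\|=\max_i\sup_{t\ge0}e^{-\gamma t}|f_i(t)|,\qquad \gamma=\Bigl(1+2a^2\max_ib_i\Bigr)^{1/2}.
\]

\begin{lemma}\label{lem:fixed}
The system \eqref{eq:system} has a unique solution $q$, and every tuple $f$ satisfies
\begin{equation}\label{eq:stable}
\|f-q\|\le2\,\|f-\Psi f\| .
\end{equation}
Each $q_i(t)$ is at least $e^{-t}$ and is nondecreasing in $a$.
\end{lemma}

\begin{proof}
Since $\int_0^t(t-s)e^{\gamma s}\,ds\le e^{\gamma t}/\gamma^2$, the bound \eqref{eq:coupling} gives $\|\Psi f-\Psi\tilde f\|\le\frac12\|f-\tilde f\|$. Banach's fixed point theorem yields a unique $q$, and \eqref{eq:stable} follows from $\|f-q\|\le\|f-\Psi f\|+\frac12\|f-q\|$. The iterates of $\Psi$ started from $0$ are nondecreasing in $a$, and hence so is their limit $q$. Finally, $e^{-t}$ is the probability of no recovery by time $t$.
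\end{proof}

From now on we assume \eqref{eq:shape} and run the contact process on $\T(\bn^{(N)})$ at a rate $\lambda=\lambda_N>0$ such that
\begin{equation}\label{eq:rate}
a_N:=\Gamma_N^{1/(2k)}\lambda_N\longrightarrow a\in[0,\infty).
\end{equation}
Thus $\lambda\to0$ and $n_{i,N}\lambda^2\to a^2b_i$. We often omit the subscript $N$.

\begin{lemma}\label{lem:limit}
Let $x$ have type $i$. Let $F$ be the whole tree, or $S(x)$, or $S(x)\setminus S(y)$ for a child $y$ of $x$. Under \eqref{eq:rate}, for every $T>0$,
\[
\int_0^T\Pp^x_F(x\in\xi_t)\,dt\longrightarrow\int_0^Tq_i(t)\,dt .
\]
\end{lemma}

\begin{proof}
Put $p_i(t)=\Pp^x_{S(x)}(x\in\xi_t)$. Attaching the parent of $x$ or detaching one child has no effect up to time $t$ unless an arrow leaves $x$ along that edge. This has probability at most $\lambda t$, so it is enough to show that $\|p-q\|\to0$.

Fix $t$. For each child $y$, let $\eta_y$ be the set of pairs $(s,v)$ with $0<s<v\le t$ such that there is an arrow from $x$ to $y$ at $s$, an arrow from $y$ to $x$ at $v$, and $(y,s)\to(y,v)$ in $S(y)$. The sets $\eta_y$ are independent of each other and of the recovery marks at $x$, and each has mean measure $\lambda^2p_{i+1}(v-s)\,ds\,dv$. Let $\eta'_y$ be independent Poisson processes with this mean measure.

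Write $\varphi(\eta)$ for the probability that the root process with a given edge set $\eta$ is infected at $t$. An infection path from $(x,0)$ to $(x,t)$ in $S(x)$ consists of stretches at $x$ and excursions into the subtrees $S(y)$, and the pairs in $\eta_y$ record exactly the possible excursions. Therefore
\[
p_i(t)=\E\varphi\Bigl(\bigcup_y\eta_y\Bigr),\qquad
(\Psi_{\lambda\sqrt{n_i}}\,p_{i+1})(t)=\E\varphi\Bigl(\bigcup_y\eta'_y\Bigr).
\]

Replace $\eta_y$ by $\eta'_y$ for one child at a time. Given the edges $\zeta$ of the other children, the function $\psi(\eta)=\varphi(\zeta\cup\eta)-\varphi(\zeta)$ takes values in $[0,1]$ and vanishes at $\varnothing$. It follows that
\[
\Bigl|\psi(\eta)-\sum_{e\in\eta}\psi(\{e\})\Bigr|\le|\eta|(|\eta|-1).
\]
The sum over $e$ has the same expectation for $\eta_y$ as for $\eta'_y$, so only the error terms matter. Let $\mu=\lambda t$. Counting the arrows in the two directions gives $|\eta_y|\le KK'$, where $K,K'$ are independent Poisson variables of mean $\mu$. Also $|\eta'_y|$ is Poisson with mean at most $\mu^2/2$. So one replacement changes the expectation of $\varphi$ by at most
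\[
\E[KK'(KK'-1)]+\frac{\mu^4}{4}=(\mu+\mu^2)^2-\mu^2+\frac{\mu^4}{4}\le2(\mu^3+\mu^4).
\]

Summing over the children and using \eqref{eq:coupling} to change the coefficient, we get
\[
|p_i(t)-(\Psi p)_i(t)|\le2n_i(\lambda^3t^3+\lambda^4t^4)+\tfrac12|n_i\lambda^2-a^2b_i|\,t^2
\qquad(t\ge0).
\]
The coefficients of this polynomial in $t$ tend to zero. Hence $\|p-\Psi p\|\to0$, and \eqref{eq:stable} completes the proof.
\end{proof}

\section{Identification of the limiting constant}\label{sec:constant}

We now insert Lemma~\ref{lem:limit} into the two criteria.

\begin{proposition}\label{prop:extinction}
Assume \eqref{eq:rate}. If $H_{\bb}(a)<1$, then for all large $N$ there is no local survival.
\end{proposition}

\begin{proof}
Every $\chi_i(a)$ is finite, since each is at least $1$ and all equal $1$ when $a=0$. Choose $\theta\in(0,1)$ with $H_{\bb}(a)<\theta^k$. Given $T$, put $g_i=G_T(\circ_i,\circ_i)$. By Lemma~\ref{lem:limit}, for all large $N$,
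\begin{equation}\label{eq:large}
a_N^k\prod_{i=1}^kg_i\le\theta^k,\qquad g_i\le\chi_i(a)+1,\qquad a_N\le a+1,\qquad b_{i,N}\le b_i+1 .
\end{equation}

Take $\rho=\Gamma_N^{-1/(2k)}$, so that $\lambda=a_N\rho$ and $n_j=b_{j,N}\rho^{-2}$. The simple path from $\circ_i$ to a vertex $z$ makes $\ell\ge0$ steps to parents followed by $r\ge0$ steps to children. For given $\ell$ and $r$ there are at most $\prod_{j=1}^rn_{i-\ell+j-1}$ such vertices, each with $w_z/w_{\circ_i}=\rho^{r-\ell}$. When we bound $G_T(\circ_i,z)$ by Lemma~\ref{lem:path}, the powers of $\rho$ cancel, and these vertices contribute at most
\[
g_i\prod_{j=1}^{\ell}\bigl(a_Ng_{i-j}\bigr)\prod_{j=1}^{r}\bigl(a_Nb_{i-\ell+j-1,N}\,g_{i-\ell+j}\bigr)
\]
to the left side of \eqref{eq:mass}.

Since $\prod_jb_{j,N}=1$, any $k$ consecutive factors in either product multiply to $a_N^k\prod_jg_j\le\theta^k$. Fewer than $k$ factors of each product are left over, and \eqref{eq:large} bounds them. The contribution is therefore at most $C\theta^{\ell+r}$, where $C$ depends on $a$, $\bb$ and $\theta$ but not on $T$. So for each $T$ and all large $N$, the left side of \eqref{eq:mass} is at most $kC/(1-\theta)^2$. Take $T$ larger than this constant and apply Lemma~\ref{lem:mass}.
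\end{proof}

\begin{proposition}\label{prop:survival}
Assume \eqref{eq:rate}. If $H_{\bb}(a)>1$, then for all large $N$ there is local survival.
\end{proposition}

\begin{proof}
Choose $T$ so that $a^k\prod_iI_i>1$, where $I_i=\int_0^Tq_i(t)\,dt$. Let $x$ have type $i$ and let $y$ be a child of $x$. Run the process from $\{x\}$ on $S(x)\setminus S(y)$, and let $L\le T$ be the time that $x$ spends infected during $[0,T]$. The arrows from $x$ to $y$ are independent of this process, so Lemma~\ref{lem:limit} gives
\[
h_i^\downarrow\ge\E[1-e^{-\lambda L}]\ge\lambda e^{-\lambda T}\,\E L=\lambda\,(I_i+o(1)).
\]
The same argument for the process from $\{y\}$ on $S(y)$ gives $h_i^\uparrow\ge\lambda\,(I_{i+1}+o(1))$. As $\Gamma_N\lambda^{2k}\to a^{2k}$,
\[
\liminf_{N\to\infty}\prod_{i=1}^kn_ih_i^\downarrow h_i^\uparrow\ge\Bigl(a^k\prod_{i=1}^kI_i\Bigr)^2>1,
\]
and Lemma~\ref{lem:return} applies.
\end{proof}

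\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any sequence satisfying \eqref{eq:shape}, and write $\lambda_{2,N}=\lambda_2(\T(\bn^{(N)}))$ and $\kappa_N=\Gamma_N^{1/(2k)}\lambda_{2,N}$. Since $H_{\bb}(2)\ge2^k>1$, Proposition~\ref{prop:survival} shows that $\kappa_N\le2$ for large $N$. Pass to any subsequence along which $\kappa_N$ converges, say to $a$.

The rates $\lambda_{2,N}+\Gamma_N^{-1/k}$ satisfy \eqref{eq:rate} and give local survival. By Proposition~\ref{prop:extinction}, $H_{\bb}(a)\ge1$, and in particular $a>0$. The rates $(1-1/N)\lambda_{2,N}$ are then eventually positive, satisfy \eqref{eq:rate}, and do not give local survival. By Proposition~\ref{prop:survival}, $H_{\bb}(a)\le1$.

Thus every limit point of the bounded sequence $(\kappa_N)$ is a positive solution of $H_{\bb}(a)=1$. In particular a solution exists. It is unique because $H_{\bb}(a)/a^k$ is nondecreasing by Lemma~\ref{lem:fixed}. Hence $\kappa_N$ converges to this solution.
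\end{proof}

\begin{thebibliography}{Pem92}

\bibitem[Fer26]{Fer26}
J.~Fernley. The local survival threshold of the contact process on regular and periodic trees. arXiv:2611.37823 (2026).

\bibitem[HD20]{HD20}
X.~Huang and R.~Durrett. The contact process on periodic trees. \emph{Electron. Commun. Probab.} 25 (2020). arXiv:1909.10441.

\bibitem[Hua20]{Hua20}
X.~Huang. Exponential growth and continuous phase transitions for the contact process on trees. \emph{Electron. J. Probab.} 25 (2020). arXiv:1911.03330.

\bibitem[Lig96]{Lig96}
T.~M. Liggett. Multiple transition points for the contact process on the binary tree. \emph{Ann. Probab.} 24 (1996), 1675--1710.

\bibitem[Lig99]{Lig99}
T.~M. Liggett. \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, 1999.

\bibitem[LP18]{LP18}
G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

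\bibitem[LS98]{LS98}
S.~P. Lalley and T.~Sellke. Limit set of a weakly supercritical contact process on a homogeneous tree. \emph{Ann. Probab.} 26 (1998), 644--657.

\bibitem[Pem92]{Pem92}
R.~Pemantle. The contact process on trees. \emph{Ann. Probab.} 20 (1992), 2089--2116.

\bibitem[SS98]{SS98}
M.~Salzano and R.~H. Schonmann. A new proof that for the contact process on homogeneous trees local survival implies complete convergence. \emph{Ann. Probab.} 26 (1998), 1251--1258.

\bibitem[Sta96]{Sta96}
A.~M. Stacey. The existence of an intermediate phase for the contact process on trees. \emph{Ann. Probab.} 24 (1996), 1711--1726.

\end{thebibliography}

\subsection*{Statement on AI use}

The text and proofs of this paper were produced by an AI model (Claude). The theorem and the limiting model are due to Fernley \cite{Fer26}.

\end{document}
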